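\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\a{\mathfrak a}\def\b{\mathfrak b}\def\c{\mathfrak c}\def\d{\mathfrak d}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\j{\mathfrak j}\def\k{\mathfrak k}
\def\l{\mathfrak l}\def\m{\mathfrak m}\def\n{\mathfrak n}\def\p{\mathfrak p}
\def\q{\mathfrak q}\def\s{\mathfrak s}\def\t{\mathfrak t}\def\u{\mathfrak u}
\def\v{\mathfrak v}\def\w{\mathfrak w}\def\z{\mathfrak z}\def\M{\mathfrak M}
\def\0{{\bar 0}}\def\1{{\bar 1}}
\def\tQ{\widetilde Q}\def\tW{\widetilde W}
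\def\fgl{\mathfrak{gl}}\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}\def\osp{\mathfrak{osp}}\def\psl{\mathfrak{psl}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\St}{St}

\begin{document}

\title{Kostant's theorem for Lie superalgebras with reductive even part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\g$ be a complex semisimple Lie algebra and let $\chi\in\g^*$ be nilpotent. The finite $W$-algebra $W_\chi$ of A.~Premet \cite{Pr1} receives a homomorphism from the center $Z(\g)$ of $U(\g)$. B.~Kostant proved that this is an isomorphism when $\chi$ is regular \cite{Ko}. For arbitrary $\chi$ it is an isomorphism onto the center of $W_\chi$, by an argument of V.~Ginzburg recorded in \cite{Pr2}.

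For a Lie superalgebra, $W_\chi$ is usually not commutative even if $\chi$ is regular. E.~Poletaeva and V.~Serganova found two substitutes for Kostant's theorem in the regular case \cite{PS}. For $\g=Q(n)$ they showed that the center of $W_\chi$ is $Z(\g)$. For $Q(n)$ and the basic classical superalgebras they showed that $W_\chi$ satisfies the Amitsur--Levitzki identity of an explicit degree $2^{k+1}$, and that its irreducible representations have dimension at most $2^{k+1}$. They also made three conjectures, on the associated graded algebra, the irreducible representations and the generators of $W_\chi$.

The center was later computed for $\fgl(m|n)$ and regular $\chi$ by J.~Brundan and S.~Goodwin \cite{BG}, and N.~Genra related the regular $W$-algebra of $\osp(1|2n)$ to the ghost center \cite{Ge}. Y.~Zeng and B.~Shu conjectured that the center of $W_\chi$ is $Z(\g)$ for basic classical $\g$ \cite[Conjecture 4.12]{ZS2}. The best result known to us is due to K.~Lu and Y.-N.~Peng, who used shifted super Yangians to prove this for $\fgl(m|n)$ and every $\chi$ \cite{LP}.

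For regular $\chi$, irreducible representations were classified for $\fgl(m|n)$ in \cite{BBG} and for $Q(n)$ in \cite{PS2}; see \cite{X} for superalgebras of type I. C.-W.~Chen and S.-J.~Cheng proved finite-dimensionality for the periplectic superalgebra as well \cite{CC}. The associated graded algebra of $W_\chi$ was found by L.~Zhao for $Q(n)$ \cite{Z} and by Y.~Zeng and B.~Shu for basic classical $\g$ \cite{ZS1}.

In this paper $\g$ is any finite-dimensional Lie superalgebra with reductive even part. Our main result is that, for every nilpotent $\chi$, the natural map
\[ Z(\g)\longrightarrow Z(W_\chi) \]
is an isomorphism, and that the same is true for anticenters (Theorem \ref{center}). This proves the conjecture of Zeng and Shu in all types. Reductivity cannot be dropped (Example \ref{nonred}).

For regular $\chi$ we determine the largest dimension of an irreducible $W_\chi$-module exactly. It equals
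\[ 2^{\lceil r/2\rceil-\lfloor r(\chi)/2\rfloor}, \]
where $r(\xi)$ is the rank of the form $\xi([\cdot,\cdot])$ on $\g_\1$ and $r$ is the maximum of $r(\xi)$ over $\xi\in\g_\0^*$ (Theorem \ref{dim}). For basic classical $\g$ this is half the bound of \cite{PS}. We show that $W_\chi$ satisfies a polynomial identity if and only if $\chi$ is regular, and we find all its identities when $r=\dim\g_\1$ (Corollary \ref{PI}).

We also prove the three conjectures of \cite{PS}. Conjectures 2.8 and 3.8 come out of the arguments above (Corollary \ref{PBW} and Proposition \ref{HC}). Conjecture 5.14 says that for basic classical $\g$ and regular $\chi$ there are generators of $W_\chi$ such that the even ones commute and the commutators of the odd ones come from $Z(\g)$. For $\fgl(m|n)$ such generators can be read off from \cite{BBG,BG}, and some other cases were computed in \cite{PS1,Ge}. We prove the conjecture in general, with at most two odd generators (Theorem \ref{gen}).

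Our main tool is the reduction of $U(\g)$ by an even nilpotent subalgebra, which was used by I.~Losev \cite{L} and by B.~Shu and H.~Xiao \cite{SX,X}.

\section{Finite $W$-algebras and their filtrations}

\subsection{Definitions}
We work over $\C$. Let $\g_\0=\k\oplus\z$, where $\k$ is semisimple and $\z$ is the center of $\g_\0$. The action of $\z$ on $\g_\1$ need not be semisimple. Subspaces and modules are $\Z_2$-graded unless we say otherwise, and $[\cdot,\cdot]$ is the supercommutator.

Fix a nilpotent $\chi\in\g_\0^*\subset\g^*$ and put $\omega(x,y)=\chi([x,y])$. Let $\g^\chi$ be the kernel of $\omega$, and let $\perp$ refer to $\omega$. Fix a \emph{good grading} $\g=\bigoplus_{j\in\Z}\g_j$, so that $\chi(\g_j)=0$ for $j\ne-2$ and $\g^\chi\subset\g_{\ge0}$. Choose a maximal isotropic subspace $\l\subset\g_{-1}$ and set $\m=\g_{\le-2}\oplus\l$. Since $\z\subset\g^\chi$, we have $\m_\0\subset\k$.

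If $\chi$ is a character of a subalgebra $\a$, put $\a_\chi=\{a-\chi(a)\mid a\in\a\}$. Invariants and cohomology of $\a$ always refer to the action of $a\in\a$ by $a-\chi(a)$. Set
\[ Q_\chi=U(\g)/U(\g)\m_\chi,\qquad W_\chi=Q_\chi^{\m}, \]
and let $\pi:U(\g)\to Q_\chi$ be the projection. The rule $\pi(u)\pi(y)=\pi(uy)$, for $\pi(y)\in W_\chi$, makes $W_\chi$ an algebra acting on $Q_\chi$ from the right. It identifies $W_\chi$ with $\operatorname{End}_{U(\g)}(Q_\chi)^{op}$.

If $\dim(\g_{-1})_\1$ is odd, fix an odd $\theta\in\g_{-1}\cap\l^\perp$ with $\omega(\theta,\theta)=2$ and put $\v=\g^\chi\oplus\C\theta$. We also write $\theta$ for $\pi(\theta)\in W_\chi$, so that $\theta^2=1$. Otherwise put $\v=\g^\chi$ and ignore all mentions of $\theta$. Since $\omega$ pairs $\g_j$ with $\g_{-2-j}$, we have
\begin{equation}\label{perp}
\m^\perp=\m\oplus\v,\qquad \dim\m_\1=\lfloor r(\chi)/2\rfloor .
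\end{equation}

\subsection{The Kazhdan filtration}
Giving $\g_j$ degree $j+2$ defines filtrations $K_n$ on $U(\g)$, $Q_\chi$ and $W_\chi$. In $U(\g)$ and $W_\chi$ we have $[K_m,K_n]\subset K_{m+n-2}$. Moreover
\[ \Gr_KQ_\chi=S(\g)/(\m_\chi)\cong S(\g/\m), \]
where $x-\chi(x)$ goes to the class of $x$. All Kazhdan degrees in $\g/\m$ are positive. For $0\ne X\in Q_\chi$ let $\deg X$ be its Kazhdan degree. Its \emph{leading term} $\lt X$ is the component of lowest polynomial degree in its symbol.

\begin{definition}
A $\Z$-graded subalgebra $\a\subset\g$ is \emph{admissible} if $\a_\0=\m_\0$, $\dim\a=\dim\m$, $\omega(\a,\a)=0$ and $\a\cap\g^\chi=0$.
\end{definition}

The subalgebra $\m$ is admissible; another example appears in Section \ref{secgen}. The next proof adapts the method of \cite{GG}.

\begin{proposition}\label{coh}
Let $\a$ be admissible, and let $u_1,\dots,u_p$ be a homogeneous basis of a graded complement $\u$ to $\d=\a\cap\m$ in $\a$. Then $H^i(\a,Q_\chi)=0$ for $i>0$. The leading terms of the elements of $Q_\chi^\a$ are exactly the nonzero elements of $u_1\cdots u_p\,S(\v)$ that are homogeneous for both the Kazhdan and the polynomial degree.
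\end{proposition}

\begin{proof}
The space $\u$ is odd. We have $\a\cap\m^\perp=\d$. In non-negative degrees this follows from $\a\cap\g^\chi=0$, and in degree $-1$ from the maximality of $\l$. Hence the sum $\m\oplus\v\oplus\u$ is direct. It lies in $\d^\perp$ and has dimension $\dim\g-\dim\d$, so it equals $\d^\perp$. Thus $\g/\m=\v\oplus\u\oplus\w$ for a graded subspace $\w$ which $\omega$ pairs perfectly with $\d$.

An element $a\in\d_j$ sends $\pi(y)$ to $\pi([a,y])$, so it raises the Kazhdan filtration by $j$. An element of $\u_j$ raises it by $j+2$. These degrees define a filtration of the Lie superalgebra $\a$, whose associated graded is $\d\ltimes(\a/\d)$ with $\a/\d\cong\u$ abelian. They also filter the standard complex $C(\a,Q_\chi)$, and
\[ \Gr C(\a,Q_\chi)=C(\d\ltimes\u,S(\g/\m)). \]
Here $\u$ acts by multiplication and $a\in\d$ acts by $\partial_a+\ad a$, where $\partial_a$ is the derivation with $\partial_ay=\omega(a,y)$.

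Give the last complex a second grading, with $\g/\m$ and $\d^*$ in degree $1$ and $\u^*$ in degree $-1$. Its differential is a sum $\delta_0+\delta_1$ of terms of degrees $0$ and $1$. The term $\delta_0$ is the differential for the abelian superalgebra $\d\oplus\u$ acting by the $\partial_a$ and by multiplication. So the $\delta_0$-complex is
\[ S(\v)\otimes C(\u,S(\u))\otimes C(\d,S(\w)). \]
The third factor is a polynomial de Rham complex. The second is the tensor product of the complexes $\C[u_i]\xrightarrow{u_i}\C[u_i]\xrightarrow{u_i}\cdots$, where $u_i^2=0$. Therefore the cohomology of $\delta_0$ is $u_1\cdots u_pS(\v)$, in cohomological degree zero.

In each cohomological degree the Kazhdan filtration is exhaustive, bounded below, and has finite-dimensional pieces. So the spectral sequences of both filtrations converge. They degenerate, which gives both assertions.
\end{proof}

We call elements of $W_\chi$ of definite parity \emph{PBW generators} if their leading terms form a basis of $\v$. They exist by Proposition \ref{coh} with $\a=\m$.

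\begin{corollary}\label{PBW}
(a) The ordered monomials of degree at most $n$ in PBW generators, with each odd generator occurring at most once, form a basis of $K_nW_\chi$. In particular $\Gr_KW_\chi\cong S(\v)$, so \cite[Conjecture 2.8]{PS} holds.

(b) Let $\a$ be admissible and let $v\in Q_\chi^\a$ have leading term $u_1\cdots u_p$. Then $Q_\chi^\a$ is a free right $W_\chi$-module with basis $v$.
\end{corollary}

\begin{proof}
For $X\in Q_\chi$ and $Y\in W_\chi$ we have $\lt(XY)=\lt X\,\lt Y$ whenever the right side is nonzero. So the leading terms of the monomials, or of $v$ times the monomials, form a basis of the space in Proposition \ref{coh}. Now subtract leading terms repeatedly, and use that $\Gr_KW_\chi$ is supercommutative.
\end{proof}

Let $\M\subset S(\g)$ be the maximal ideal of the point $\chi$. Put $W^\circ=\{X\in W_\chi\mid[\theta,X]=0\}$, with $W^\circ=W_\chi$ if there is no $\theta$.

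\begin{lemma}\label{bracket}
Let $X,Y\in W_\chi$ have definite parities and leading terms $x,y\in\g^\chi$.

(a) If $[x,y]\ne0$, then $\lt[X,Y]=[x,y]$. Hence $W_\chi$ is generated by $\theta$ and any such elements whose leading terms generate the Lie superalgebra $\g^\chi$.

(b) The element $X^\circ=X-\frac12\theta[\theta,X]$ lies in $W^\circ$ and has leading term $x$. If the PBW generators consist of $\theta$ and elements of $W^\circ$, then the monomials without $\theta$ form a basis of $W^\circ$.
\end{lemma}

\begin{proof}
Lift $X,Y$ to elements of $U(\g)$ of the same degrees, with symbols in $x+\M^2$ and $y+\M^2$. The Poisson bracket satisfies $\{\g^\chi,\M\}\subset\M$, so $\{\g^\chi+\M^2,\M^2\}\subset\M^2$. This gives (a).

The relation $[\theta,X^\circ]=0$ follows from $\theta^2=1$. If $n=\deg X$, then $n\ge2$ and $[\theta,X]\in K_{n-1}$. So the degree $n$ symbol of $\theta[\theta,X]$ has no linear part. The last assertion holds because $[\theta,X\theta]=\pm2X$ for $X\in W^\circ$.
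\end{proof}

\subsection{Reduction by the even part of $\m$}
Put
\[ \tQ=U(\g)/U(\g)\m_{\0,\chi},\qquad \tW=\tQ^{\m_\0}=\operatorname{End}_{U(\g)}(\tQ)^{op}, \]
and let $\tilde\pi:U(\g)\to\tQ$ be the projection. The algebra $\tW$ contains the ordinary $W$-algebras $W(\k)\subset W(\g_\0)$ attached to $\chi$. For basic classical $\g$ the following is due to Shu and Xiao \cite{SX}.

\begin{proposition}\label{morita}
The algebra $\tW$ is a matrix algebra of size $2^{\dim\m_\1}$ over $W_\chi$, with matrix units $E_{ij}$ of definite parities. The projection $\tQ\to Q_\chi$ identifies $Q_\chi$ with $\tQ E_{11}$ and $W_\chi$ with $E_{11}\tW E_{11}$.
\end{proposition}

\begin{proof}
The module $\tQ$ is induced from the $\m$-module $U(\m)/U(\m)\m_{\0,\chi}$, which has dimension $2^{\dim\m_\1}$. Since $\m$ is negatively graded, $\m_\chi$ kills its composition factors. So $\tQ$ has a filtration of length $2^{\dim\m_\1}$ whose factors are $Q_\chi$ up to parity. It splits, because $\operatorname{Ext}^1_\g(Q_\chi,Q_\chi)=H^1(\m,Q_\chi)=0$.
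\end{proof}

Let $G$ be the simply connected group of $\k$, and let $M\subset G$ be the unipotent subgroup with Lie algebra $\m_\0$. Set $Y=\{\xi\in\k^*\mid\xi|_{\m_\0}=\chi|_{\m_\0}\}$. Let $\mathcal S\subset Y$ be the Slodowy slice through $\chi$ defined by a graded $\fsl(2)$-triple. We use the following facts about Lie algebras; see \cite{W} for arbitrary good gradings.

\begin{enumerate}
\item[(F1)] The action map $M\times\mathcal S\to Y$ is an isomorphism, $G\times\mathcal S\to\k^*$ is smooth, and $\Gr_KW(\k)=\C[Y]^M$ \cite{GG}.
\item[(F2)] Every fiber of $\mathcal S\to\k^*/\!/G$ is irreducible of dimension $\dim\mathcal S-\rk\k$ \cite[Theorem 5.4]{Pr1}. By transversality it follows that $\mathcal S$ meets every regular orbit.
\item[(F3)] If $\m_{\0,\chi}$ acts locally nilpotently on a $\k$-module $N$, then the natural map
\[ \big(U(\k)/U(\k)\m_{\0,\chi}\big)\otimes_{W(\k)}N^{\m_\0}\to N \]
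is bijective (S.~Skryabin, appendix to \cite{Pr1}). The same then holds with $\g_\0$ in place of $\k$.
\end{enumerate}

Define another filtration $F$ on $U(\g)$ by giving even elements of $\g_j$ degree $j+2$ and odd ones degree $j+1$. Then $\Gr_FU(\g)$ is the Clifford algebra over $\C[\g_\0^*]$ of the family of forms $B_\xi=\xi([\cdot,\cdot])$ on $\g_\1$. Symmetrization identifies it, as a $G$-module and a $\C[\k^*]$-module, with $\C[\k^*]\otimes V$, where $V=S(\z\oplus\g_\1)$. By the PBW theorem $\Gr_F\tQ=\C[Y]\otimes V$, and this grading is bounded below.

\begin{lemma}\label{cliff}
We have $\Gr_F\tW=(\C[Y]\otimes V)^M$. Restriction to $\mathcal S$ identifies this algebra with the Clifford algebra of the family $B_\xi$, $\xi\in\mathcal S\times\z^*$.
\end{lemma}

\begin{proof}
By (F1), $\C[Y]\otimes V\cong\C[M]\otimes\C[\mathcal S]\otimes V$, with $M$ acting on the first factor only. The group $H^1(\m_\0,\C[M])$ is the first de Rham cohomology of an affine space. So $H^1(\m_\0,\Gr_F\tQ)=0$. As the filtration is bounded below, every invariant of $\Gr_F\tQ$ lifts to $\tW$.
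\end{proof}

\section{The center of $W_\chi$}

\subsection{The centralizer of $W(\k)$}

\begin{lemma}\label{faith}
The left ideal $U(\g)\m_{\0,\chi}$ contains no nonzero $G$-stable subspace.
\end{lemma}

\begin{proof}
Take symbols for the standard filtration of $U(\g)$. We get a $G$-stable space of polynomial maps $\k^*\to V$ vanishing on the annihilator of $\m_\0$. Under $\k^*\cong\k$ this annihilator contains a Borel subalgebra, and the conjugates of a Borel subalgebra cover $\k$.
\end{proof}

The next statement is modeled on the full faithfulness of Kostant--Whittaker reduction on free Harish-Chandra bimodules \cite{BF}; compare the double centralizer property in \cite{L}.

\begin{proposition}\label{centralizer}
The map $\tilde\pi$ is a bijection from $U(\g)^G$ onto the centralizer of $W(\k)$ in $\tW$.
\end{proposition}

\begin{proof}
The image clearly lies in the centralizer, and the map is injective by Lemma \ref{faith}. Let $X\in F_d\tW$ commute with $W(\k)$. Its symbol is an $M$-equivariant polynomial map $s:Y\to V$. We will extend $s$ to a $G$-equivariant map on $\k^*$.

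For $\xi\in Y$ let $\k_\xi=\{x\in\k\mid x\xi\in T_\xi Y\}=\{x\in\k\mid\xi([x,\m_\0])=0\}$. We claim that
\begin{equation}\label{flat}
x\,s(\xi)=d_\xi s(x\xi)\qquad\text{for all }x\in\k_\xi .
\end{equation}
For $x\in\m_\0$ this is the equivariance of $s$. Next, lift $X$ to an element of $F_dU(\g)$ with symbol $\tilde s$, and lift $w\in F_aW(\k)$ to an element of $F_aU(\k)$ with symbol $f$. The commutator of the lifts lies in $F_{a+d-2}$. Its symbol has the value $x\tilde s(\xi)-d_\xi\tilde s(x\xi)$ at $\xi$, where $x=d_\xi f$. This symbol vanishes on $Y$, since $[w,X]=0$. Now $\k_\xi/\m_\0$ is the annihilator of $\m_\0\xi$ in $T_\xi^*Y=\k/\m_\0$. By (F1) it is spanned by the differentials of the functions $f|_Y$. This proves \eqref{flat}.

Consider the maps
\[ \mu:G\times Y\to\k^*,\quad (g,\xi)\mapsto g\xi,\qquad\qquad \nu:G\times Y\to V,\quad (g,\xi)\mapsto g\,s(\xi). \]
The map $\mu$ is smooth, $\nu$ takes values in a finite-dimensional subspace, and by \eqref{flat} $d\nu$ vanishes on the kernel of $d\mu$. So $\nu$ is locally constant on the fibers of $\mu$.

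Let $\eta$ be regular semisimple. Then $\mu^{-1}(\eta)$ is a principal bundle for a maximal torus over $G\eta\cap Y\cong M\times(G\eta\cap\mathcal S)$, so it is connected by (F2). Hence the two pullbacks of $\nu$ to $(G\times Y)\times_{\k^*}(G\times Y)$ agree over the regular semisimple locus. This fiber product is smooth over $\k^*$, so they agree everywhere. Thus $\nu$ descends to a regular $G$-equivariant map on the open set $GY$. By (F2) the complement of $GY$ consists of non-regular elements, so it has codimension at least $2$. Therefore $s$ extends to some $\hat s\in(\C[\k^*]\otimes V)^G$.

The space of invariants is graded and restriction to $Y$ preserves degrees, so we may take $\hat s$ homogeneous of degree $d$. Its symmetrization $z$ lies in $U(\g)^G$, and $X-\tilde\pi(z)\in F_{d-1}\tW$. Induction on $d$ finishes the proof.
\end{proof}

\subsection{The center and the anticenter}
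For a superalgebra $A$ and $\epsilon\in\Z_2$, let $Z^\epsilon(A)$ be the span of the elements $z$ of definite parity such that
\[ za=(-1)^{p(a)(p(z)+\epsilon)}az\qquad\text{for all $a$ of definite parity.} \]
Thus $Z^\0(A)=Z(A)$ is the center and $Z^\1(A)$ is the anticenter of M.~Gorelik \cite{Go}.

\begin{theorem}\label{center}
Let $\g$ be a finite-dimensional Lie superalgebra with reductive even part, and let $\chi\in\g_\0^*$ be nilpotent. For any good grading, any $\l$ and both values of $\epsilon$, the map $\pi:Z^\epsilon(U(\g))\to Z^\epsilon(W_\chi)$ is bijective. In particular, $Z(W_\chi)\cong Z(\g)$.
\end{theorem}

\begin{proof}
By Proposition \ref{morita}, the map $X\mapsto E_{11}X$ is a bijection $Z^\epsilon(\tW)\to Z^\epsilon(W_\chi)$. Its inverse is $X\mapsto\sum_i(-1)^{p(E_{i1})(p(X)+\epsilon)}E_{i1}XE_{1i}$. For $z\in Z^\epsilon(U(\g))$ it sends $\tilde\pi(z)$ to $\pi(z)$, because both act by right multiplication by $z$. So it suffices to prove the theorem for $\tW$.

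Injectivity follows from Proposition \ref{centralizer}. Let $X\in Z^\epsilon(\tW)$ have definite parity. It commutes with the even subalgebra $W(\k)$, so $X=\tilde\pi(z)$ for some $z\in U(\g)^G$ of the same parity. The map
\[ D(u)=zu-(-1)^{p(u)(p(z)+\epsilon)}uz \]
is an endomorphism of the $U(\k)$-bimodule $U(\g)$. It induces an endomorphism of the $\k$-module $\tQ$ which vanishes on $\tW$. By (F3), $\tW$ generates $\tQ$ over $U(\k)$. Hence the image of $D$ lies in $U(\g)\m_{\0,\chi}$. This image is $G$-stable, so $D=0$ by Lemma \ref{faith}.
\end{proof}

\begin{remark}
For $\tW$ we used only that the grading of $\g$ restricts to a good grading of $\g_\0$. The Dynkin grading always has this property. So the theorem holds for $\tW$ even if $\g$ has no good grading for $\chi$.
\end{remark}

\begin{example}\label{nonred}
Let $\g$ be the Lie algebra with basis $t,x,y$ and relations $[t,x]=x$, $[t,y]=y$, $[x,y]=0$. Let $\chi(x)=1$ and $\chi(t)=\chi(y)=0$. The grading with $\g_{-2}=\C x$ and $\g_0=\C t\oplus\C y$ is good. Here $W_\chi=\C[y]$, while $Z(\g)=\C$.
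\end{example}

\section{Irreducible representations and polynomial identities}

In this section $\chi$ is regular, except in Corollary \ref{PI}(a). It is convenient to use right modules. Irreducible modules on either side will turn out to be finite-dimensional, so the results for left modules follow by duality.

\subsection{Induced modules}
The good grading of $\k$ is now the Dynkin grading. Let $\t=\z\oplus\k_0$ and $\b_\0=\z\oplus\k_{\ge0}$. These are a Cartan and a Borel subalgebra of $\g_\0$, and $\g_\0=\b_\0\oplus\m_\0$. By weights we mean generalized weights of $\t$.

Put $Z_0=Z(\g_\0)$. For $\lambda\in\t^*$ let $\zeta_\lambda$ be the character of $Z_0$ on the right Verma module $\C_\lambda\otimes_{U(\b_\0)}U(\g_\0)$. Then $\zeta_\lambda=\zeta_\mu$ if and only if $\mu=w\cdot\lambda$ for some $w$, where the dot is the corresponding shifted action of the Weyl group.

By Kostant's theorem $W(\g_\0)=Z_0$. By Lemma \ref{cliff}, $\tW$ is a free left $Z_0$-module of rank $2^{\dim\g_\1}$. By (F3),
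\begin{equation}\label{P}
P(\lambda):=\C_\lambda\otimes_{U(\b_\0)}\tQ\cong\zeta_\lambda\otimes_{Z_0}\tW .
\end{equation}
So a finite-dimensional irreducible $\tW$-module in which $\zeta_\lambda$ occurs is a quotient of $P(\lambda)$, up to parity.

\begin{lemma}\label{char}
Let $\q\subset\g$ be a subalgebra with $\q_\0=\b_\0$, and let $\alpha_1,\dots,\alpha_p$ be the weights of $\g_\1/\q_\1$. Let $L$ be a finite-dimensional $\q$-module whose only weight is $\lambda$. Then the composition factors of $L\otimes_{U(\q)}\tQ$ over $Z_0$ are the $\zeta_{\lambda-\sum_{i\in I}\alpha_i}$, $I\subset\{1,\dots,p\}$, each taken $\dim L$ times.
\end{lemma}

\begin{proof}
Filter the $\g_\0$-module $L\otimes_{U(\q)}U(\g)$ by the number of odd factors. The associated graded module is induced from the $\b_\0$-module $L\otimes\Lambda(\g_\1/\q_\1)$. So there is a Verma flag with the listed weights. Verma modules are free of rank one over $U(\m_\0)$, so taking coinvariants of $\m_{\0,\chi}$ is exact on this flag.
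\end{proof}

\subsection{Generic irreducible representations}
Let $\Gamma\subset\t^*$ be the free abelian group generated by the weights of $\g$. Choose a countable subfield $\Bbbk\subset\C$ over which $\g$, $\chi$, the grading and the weight decomposition are defined. Call $\lambda\in\t^*$ \emph{generic} if its coordinates in a $\Bbbk$-basis are algebraically independent over $\Bbbk$. Generic points are Zariski dense, and the set of them is stable under $\Gamma$.

For generic $\lambda$ the characters $\zeta_{\lambda-\gamma}$, $\gamma\in\Gamma$, are distinct. If all $Z_0$-composition factors of a finite-dimensional module $T$ are among them, put
\[ \ch_\lambda T=\sum_\gamma[T:\zeta_{\lambda-\gamma}]\,e^\gamma\in\Z[\Gamma]. \]

\begin{lemma}\label{generic}
There is $N\in\Z[\Gamma]$ with the following property. If $\lambda$ is generic and $T$ is a finite-dimensional irreducible $\tW$-module in which some $\zeta_{\lambda-\gamma}$ occurs, then $\ch_\lambda T=e^{\gamma'}N$ for some $\gamma'\in\Gamma$.
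\end{lemma}

\begin{proof}
Order the group $\Gamma$ so that the roots of $\b_\0$ are positive. Let $\h$ be the zero weight space of $\g$, and let $\b$ be the sum of the weight spaces of non-negative weight. A finite-dimensional irreducible $\b$-module is an $\h$-module with a single weight $\mu$. It is determined by $\mu$ up to parity. Indeed, for two such modules $L,L'$, the subalgebra $\h_\0=\t$ acts nilpotently on $\operatorname{Hom}(L,L')$, and Engel's theorem gives a nonzero $\h$-invariant. Denote this module by $L(\mu)$, and put $\Delta(\mu)=L(\mu)\otimes_{U(\b)}\tQ$.

Since $\tQ$ is free over $U(\b)$, the module $P(\lambda-\gamma)$ has a filtration with factors $\Delta(\mu)$, $\mu\in\lambda+\Gamma$, up to parity. So $T$ is a quotient of one of them.

We claim that $\Delta(\mu)$ has only one irreducible quotient. By Lemma \ref{char}, its generalized $\zeta_\mu$-eigenspace is $L(\mu)\otimes1$. On this space $Z_0$ acts through the Harish-Chandra map $Z_0\to S(\t)$, which is \'etale at $\mu$. So a submodule in which $\zeta_\mu$ occurs contains $l\otimes1$ for some $\t$-eigenvector $l$ of definite parity. As $l$ generates $L(\mu)$, the corresponding map $P(\mu)\to\Delta(\mu)$ is onto. By \eqref{P}, $l\otimes1$ then generates $\Delta(\mu)$. Thus $\zeta_\mu$ occurs in no proper submodule, and the claim follows.

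Let $T(\mu)$ be this quotient. The automorphisms of $\C$ over $\Bbbk$ act transitively on generic points and fix $\Gamma$. Twisting modules by them shows that $N=\ch_\mu T(\mu)$ does not depend on $\mu$.
\end{proof}

All these modules have the same dimension $N(1)$. We bound it by a reduction to rank one, using the following fact about pencils of forms.

\begin{lemma}\label{pencil}
Let $B,B'$ be symmetric forms on a finite-dimensional space such that $B+tB'$ has the same rank $\rho$ for all $t\in\C$. Then some subspace of codimension $\lceil\rho/2\rceil$ is isotropic for both forms.
\end{lemma}

\begin{proof}
By Kronecker's normal form \cite[Chapter XII]{Ga}, the space is a direct sum, orthogonal for both forms, of singular blocks and a regular part. A singular block has dimension $2i+1$, has rank $2i$ for all $t$, and contains a common isotropic subspace of dimension $i+1$.

On the regular part $B+tB'$ is nondegenerate for some $t$, hence for all $t$. So there $B'=B(T\cdot,\cdot)$ with $T$ nilpotent and self-adjoint. If the dimension is at least $2$, then $\ker T$ contains a $B$-isotropic vector $x\ne0$; for $T\ne0$ take $x\in\ker T\cap\operatorname{im}T$. Passing to $x^\perp/\C x$ and using induction, we find a $T$-stable maximal isotropic subspace for $B$. It is also isotropic for $B'$.
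\end{proof}

Recall that $r$ is the maximal rank of $B_\xi$, $\xi\in\g_\0^*$.

\begin{lemma}\label{divides}
The number $N(1)$ divides $2^{\lceil r/2\rceil}$.
\end{lemma}

\begin{proof}
Extend a generic $\lambda$ to $\g_\0$ by zero on the root spaces. The form $B_\lambda$ has rank $r$, and it pairs opposite weight spaces. Let $\ell$ run over the lines of $\Gamma\otimes\mathbb Q$ spanned by weights of $\g$. Then $r=r_0+2\sum_\ell r_\ell$, where $r_0$ is the rank of $B_\lambda$ on $\h_\1$ and $2r_\ell$ is its rank on the sum of the weight spaces with weights in $\ell\setminus0$.

Let $\ell$ be one of these lines or $0$. Choose a rational functional $\varphi$ on $\Gamma\otimes\mathbb Q$ which vanishes on $\ell$ and on no weight outside $\ell$. Let $\g^\ell$ and $\g^+$ be the sums of the weight spaces with $\varphi=0$ and $\varphi>0$. There are two cases.
\begin{itemize}
\item If $\g^\ell_\0=\t$, put $\b^\ell=\t$ and $\eta=0$.
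\item Otherwise $\g^\ell_\0=\t\oplus\C x_\beta\oplus\C x_{-\beta}$. Put $\b^\ell=\t\oplus\C x_\beta$, and let $\eta$ be a functional on $\g^\ell_\0$ with kernel $\b^\ell$.
\end{itemize}
In the second case the functionals $\lambda+t\eta$ are conjugate under $\exp(\C\ad x_\beta)$. So in both cases Lemma \ref{pencil} applies to $B_\lambda$ and $B_\eta$ on $\g^\ell_\1$. Hence the maximal isotropic subspaces for $B_\lambda$ which are isotropic for $B_\eta$ form a nonempty projective variety. The connected solvable algebraic group generated by $\exp\ad\b^\ell$ preserves $\C\lambda+\C\eta$, so it acts on this variety. By Borel's theorem it has a fixed point $\q^\ell$.

Now $\q=\b^\ell\oplus\q^\ell\oplus\g^+$ is a subalgebra, $\lambda$ is a character of $\q$, and $\q_\0$ is a Borel subalgebra containing $\t$. Choose $w\in G$ normalizing $\t$ with $w\q_\0=\b_\0$. The point $\lambda'=w^{-1}\cdot(w\lambda)$ is generic, and Lemma \ref{char} gives
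\begin{equation}\label{product}
\ch_{\lambda'}\big(\C_{w\lambda}\otimes_{U(w\q)}\tQ\big)=2^{\lceil r_0/2\rceil}\,E_\ell\prod_{\varphi(\alpha)<0}(1+e^\alpha).
\end{equation}
Here $\alpha$ runs over the weights of $\g_\1$ with multiplicity, $E_0=1$, and for $\ell\neq0$ the element $E_\ell$ is a product of $r_\ell$ factors $1+e^\alpha$ with $\alpha\in\ell\setminus0$.

By Lemma \ref{generic}, $N$ divides \eqref{product} for every $\ell$. The ring $\Z[\Gamma]$ is factorial. For $\alpha\ne0$ the element $1+e^\alpha$ is coprime to $2$, and to $1+e^{\alpha'}$ if $\alpha'\notin\mathbb Q\alpha$. Comparing the multiplicities of each prime, we see that $N$ divides $2^{\lceil r_0/2\rceil}\prod_\ell E_\ell$. It remains to set all $e^\gamma$ equal to $1$.
\end{proof}

\subsection{The sharp form of the Amitsur--Levitzki identity}
Let $\St_n$ be the standard polynomial of degree $n$. By \cite{AL}, $\Mat_d(\C)$ satisfies $\St_{2d}=0$ and no identity of lower degree.

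\begin{theorem}\label{dim}
Let $\g$ have reductive even part and let $\chi$ be regular. Then every irreducible $W_\chi$-module is finite-dimensional, and the largest dimension is exactly $2^{\lceil r/2\rceil-\dim\m_\1}$. For irreducible modules without $\Z_2$-grading, the largest dimension is $2^k$, where $k=\lfloor r/2\rfloor-\dim\m_\1$.
\end{theorem}

\begin{proof}
Let $R=\tW\rtimes\Z_2$ be obtained by adjoining the parity operator, so that ungraded $R$-modules are graded $\tW$-modules. The algebra $R$ is free over $Z_0$ of rank $n=2^{\dim\g_\1+1}$. So the $n$-dimensional modules $\zeta_\lambda\otimes_{Z_0}R$ with $\lambda$ generic form a faithful family. By Lemma \ref{generic}, all their composition factors have dimension $d=N(1)$. Therefore $R$ satisfies the multilinear identity
\begin{equation}\label{ident}
\St_{2d}(\mathbf x^{(1)})\cdots\St_{2d}(\mathbf x^{(n)})=0,
\end{equation}
where the $\mathbf x^{(i)}$ are disjoint sets of variables.

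For $d'>d$ the algebra $\Mat_{d'}(\C)$ does not satisfy \eqref{ident}. Indeed, the values of $\St_{2d}$ span a nonzero subspace stable under conjugation, and such a subspace contains a non-nilpotent matrix. Since $R$ has countable dimension, its irreducible modules have only scalar endomorphisms. If one of them, left or right, had dimension greater than $d$, the density theorem would make $\Mat_{d+1}(\C)$ a subquotient of $R$. So the largest dimension is $d$.

A multilinear identity passes to $\Gr_FR$. By (F2), $B_\xi$ has rank $r$ for some $\xi\in\mathcal S\times\z^*$. So by Lemma \ref{cliff}, $\Gr_FR$ maps onto the nondegenerate Clifford algebra with $r+1$ generators, and hence onto $\Mat_{2^{\lceil r/2\rceil}}(\C)$. Thus $d\ge2^{\lceil r/2\rceil}$, and Lemma \ref{divides} gives equality. Proposition \ref{morita} now yields the first assertion.

Apply this assertion to $\g\oplus Q(1)$, with $Q(1)$ in degree $0$. The rank becomes $r+1$, and the $W$-algebra becomes $W_\chi\otimes\C[x]$, where $x$ is odd and $x^2$ is central. Irreducible modules with $x^2=c\neq0$ correspond to irreducible ungraded $W_\chi$-modules and have twice their dimension. Those with $x^2=0$ are irreducible over $W_\chi$, hence are sums of at most two irreducible ungraded modules. So the largest ungraded dimension is half of $2^{\lceil(r+1)/2\rceil-\dim\m_\1}$.
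\end{proof}

\begin{corollary}\label{PI}
(a) For nilpotent $\chi$, the algebra $W_\chi$ satisfies a polynomial identity if and only if $\chi$ is regular. In that case it satisfies a standard identity.

(b) If $\chi$ is regular and $r=\dim\g_\1$, then $W_\chi$ has exactly the same polynomial identities as $\Mat_{2^k}(\C)$.
\end{corollary}

\begin{proof}
(a) For regular $\chi$ the $P(\lambda)$ form a faithful family of modules of one dimension, so $\tW$ and $W_\chi$ satisfy a standard identity. Conversely, if $W_\chi$ satisfies an identity, then so do $\tW$ and $W(\k)$. The algebra $W(\k)$ is a finitely generated domain of Gelfand--Kirillov dimension $\dim\mathcal S$ with center $Z(\k)$. For a finitely generated prime PI algebra this dimension equals the transcendence degree of the center \cite[Chapter 10]{KL}. So $\dim\mathcal S=\rk\k$, and $\chi$ is regular.

(b) By Lemma \ref{cliff}, $\Gr_F\tW$ is free over $\C[\mathcal S\times\z^*]$ with semisimple generic fiber. So it has no nonzero nilpotent ideals, and neither has $\tW$. The Jacobson radical of $\tW$ is nilpotent, because of the faithful family $P(\lambda)$. Hence it is zero. Thus $W_\chi$ embeds in the product of its simple quotients, the largest of which is $\Mat_{2^k}(\C)$.
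\end{proof}

For basic classical $\g$ and for $Q(n)$ the root decomposition shows that $r=\dim\g_\1$, and $k$ is the number defined in \cite[\S3.2]{PS}. So the degree $2^{k+1}$ of the identity found there is the least possible. For basic classical $\g$ the number $r$ is even, so the largest irreducible dimension is $2^k$.

\subsection{Restriction along the Harish-Chandra homomorphism}
Let $\g$ be basic classical or $Q(n)$, and let $\p=\s\oplus\n$ be the parabolic subalgebra of \cite[\S3.2]{PS}. It contains $\b_\0$, and $\n^-\subset\m\subset\p^-$. The quotient $Q_\chi/\n Q_\chi$ is $Q^\s_\chi=U(\s)/U(\s)(\m\cap\s)_\chi$. The algebra $W_\chi$ acts on it through the Harish-Chandra homomorphism $\vartheta:W_\chi\to\bar W^\s_\chi=(Q^\s_\chi)^{\m\cap\s}$.

The following is \cite[Conjecture 3.8]{PS}. For $Q(n)$ it was proved in \cite{PS2}; see \cite{BBG} for $\fgl(m|n)$, and \cite[\S3.1]{CC} for a related statement about Whittaker modules.

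\begin{proposition}\label{HC}
Every irreducible $W_\chi$-module is a subquotient of the restriction of an irreducible $\bar W^\s_\chi$-module.
\end{proposition}

\begin{proof}
By Theorem \ref{dim}, \eqref{P} and Proposition \ref{morita}, an irreducible module $T$ is, up to parity, a quotient of some $\C_\lambda\otimes_{U(\b_\0)}Q_\chi$. Let $\q=\b_\0+\n$. The module $\C_\lambda\otimes_{U(\b_\0)}U(\q)$ is finite-dimensional, and $\n$ kills its composition factors. For one of these factors $L$, the module $T$ is a subquotient of
\[ L\otimes_{U(\q)}Q_\chi=L\otimes_{U(\b_\0\cap\s)}Q^\s_\chi . \]
This is a finite-dimensional $\bar W^\s_\chi$-module, and $T$ occurs in one of its composition factors.
\end{proof}

\section{Generators of $W_\chi$ for basic classical superalgebras}\label{secgen}

Let $\g$ be basic classical, and let $\chi=(e|\cdot)$ be regular, so that $\g^\chi=\g^e$. Up to isomorphism $W_\chi$ does not depend on the good grading or on $\l$ (\cite{Z}; see \cite[\S2.1]{PS}). We use the Dynkin grading.

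For a homogeneous $f\in S(\g)^\g$ of positive degree we have $f\equiv d_\chi f\pmod{\M^2}$. So if $d_\chi f\ne0$, it is the leading term of an element of $\pi(Z(\g))$. The Casimir element gives the leading term $e$. For $\fgl$ and $\osp$, and for $\fsl(m|n)$ with $m\neq n$, the invariants $\str x^{i+1}$ give all nonzero powers $e^i$, $i\geq1$, that lie in $\g$.

\begin{lemma}\label{six}
For $G(3)$ and $F(4)$, some element of $\pi(Z(\g))$ has a leading term spanning $\g^e_{10}$.
\end{lemma}

\begin{proof}
Restrict $\str(\ad x)^6$ to the summand $G_2$ or $\fso(7)$ of $\g_\0$. Evaluate it at the Cartan element whose standard coordinates $\varepsilon_1,\varepsilon_2,\varepsilon_3$ are the cube roots of unity. All basic invariants of lower degree vanish there. The value is $6-162-12$ for $G(3)$ and $12-162-12$ for $F(4)$. So the restriction is a basic invariant of degree $6$. By \cite{Ko1}, the differentials of basic invariants at a regular element form a basis of its centralizer.
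\end{proof}

\subsection{A commutative subalgebra}
The following construction is a form of reduction by stages; compare \cite{GJ} for Lie algebras. Choose an ideal $\k'\subset\g_\0$ as in the table. Write $e=e'+e''$, where $e'$ is the component in $\k'$. Let $e',h',f'$ be the projection to $\k'$ of the $\fsl(2)$-triple of $e$, and let $\c$ be its centralizer in $\g$. Then
\[ \g_\0=\k'\oplus\c_\0,\qquad \g_\1=(U\otimes V_b)\oplus\c_\1, \]
where $V_b$ is the irreducible $b$-dimensional module for $e',h',f'$, and $U$ is a $\c_\0$-module.
{\small
\[
\begin{array}{c|l|l|l|l|l}
&\g&\k'&\c&U&b\\ \hline
1&\fgl(m|n),\ 1\le m\le n,\ n\ge2&\fsl(n)&\fgl(m)\oplus\C&\C^m\oplus(\C^m)^*&n\\
2&\fsl(m|n),\ 1\le m<n&\fsl(n)&\fgl(m)&\C^m\oplus(\C^m)^*&n\\
3&\osp(m|2n),\ 1\le m\le2n&\fsp(2n)&\fso(m)&\C^m&2n\\
4&\osp(2m+1|2n),\ m\ge n&\fso(2m+1)&\fsp(2n)&\C^{2n}&2m+1\\
5&G(3)&G_2&\fsl(2)&\C^2&7\\
6&\osp(2m|2n),\ m>n&\fso(2m)&\osp(1|2n)&\C^{2n}&2m-1
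\end{array}
\]}

In all cases $(e'')^b=0$ on $U$. Hence taking the coefficient of the highest vector of $V_b$ is an isomorphism of $\c_\0^e$-modules
\begin{equation}\label{top}
(U\otimes V_b)^e\cong U .
\end{equation}
The $\c_\0^e$-module $U$ is generated by a vector of lowest degree. When $U$ is a single Jordan block this is clear. In cases 1 and 2 use the center of $\c$. For $\fso(m)$ with $m$ even, use the element of $\Lambda^2U\cong\fso(m)$ given by the product of the highest vectors of the two blocks. Let $\phi\in(U\otimes V_b)^e$ correspond to such a generator.

In case 6, let $\sigma$ be the automorphism of $\g$ given by the reflection of $\C^{2m}=V_{2m-1}\oplus V_1$ which is $-1$ on $V_1$. We take $\l\subset U\otimes V_b$ and $\theta\in\c_{-1}$. Then $\sigma$ acts on $Q_\chi$ and $W_\chi$, and $\sigma\theta=-\theta$.

Let $\g'_j$ be the eigenspaces of $\ad h'$, and put $\n'=\bigoplus_{j\le-2}\g'_j$. The space $\g'_{-1}$ is odd, and it is zero in case 6. On it $\omega$ is nondegenerate and $\c$-invariant. Choose a maximal isotropic $\l'\subset\g'_{-1}$ stable under the Borel subalgebra $\c_{\le0}$, and put
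\[ \a=\c_{\le-2}\oplus\l'\oplus\n'\ \subset\ \j=\c\oplus\g'_{-1}\oplus\n' . \]

\begin{lemma}
The subalgebra $\a$ is admissible.
\end{lemma}

\begin{proof}
On $\n'$ the functional $\chi$ equals $(e'|\cdot)$, so $\chi([\j,\n'])=0$. It follows that $\a$ is a graded isotropic subalgebra, and clearly $\a_\0=\m_\0$. By \eqref{top}, $\a\cap\g^e=0$. Also by \eqref{top}, $r(\chi)=(b-1)\dim U+\dim[e,\c_\1]$, while
\[ \dim\a_\1=\lfloor(b-1)\dim U/2\rfloor+\lfloor\dim[e,\c_\1]/2\rfloor . \]
Since $b$ is odd when $\c_\1\ne0$, \eqref{perp} gives $\dim\a=\dim\m$.
\end{proof}

The algebra $\mathcal N=\{y\in U(\g)\mid\a_\chi y\subset U(\g)\a_\chi\}$ acts on $Q_\chi^\a$ from the left. Take $v$ of definite parity as in Corollary \ref{PBW}(b). The equation
\[ yv=v\,\iota(y) \]
defines a homomorphism $\iota:\mathcal N\to W_\chi$ which kills $U(\g)\a_\chi$. Comparing leading terms shows that $\iota$ preserves the Kazhdan filtration. It also shows that, for $0\ne x\in\g^e$,
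\begin{equation}\label{iota}
\text{if the symbol of $y$ lies in $x+\M^2$, then }\lt\iota(y)=\pm x,
\end{equation}
with the plus sign for even $x$.

Let $\bar U=U(\j)/U(\j)\n'_\chi$. This is an algebra, in which $\g'_{-1}$ generates a Clifford algebra. For $x\in\c$ let $q(x)$ be the spin lift of $\ad x$. It is quadratic in $\g'_{-1}$, and $[q(x),y]=[x,y]$ for $y\in\g'_{-1}$. Then $\kappa(x)=x-q(x)$ defines a homomorphism $U(\c)\to\bar U$ whose image commutes with $\g'_{-1}$. This image and $\g'_{-1}$ generate $\bar U$, so $\kappa(Z(\c))$ is central in $\bar U$. Its lifts to $U(\j)$ therefore lie in $\mathcal N$, and $\iota\kappa:Z(\c)\to W_\chi$ is well defined.

Let $A$ be the subalgebra generated by $\iota\kappa(Z(\c))$ and $\pi(Z(\g))$. Both centers are even, so $A$ is even and commutative.

\begin{proposition}\label{A}
We have $A\subset W^\circ$. In cases 1--5, every nonzero homogeneous element of $\g_\0^e$ is the leading term of an element of $A$. In case 6, every $\sigma$-fixed one is the leading term of a $\sigma$-fixed element of $A$.
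\end{proposition}

\begin{proof}
The element $\theta$ exists in case 3 with $m$ odd and in case 6. Let $\theta'$ span $\g'_{-1}\cap\g_{-1}$ or $\c_{-1}$, respectively. Then $[\a,\theta']\subset\a\cap\ker\chi$, so $\theta'\in\mathcal N$. The element $\iota(\theta')$ is odd, lies in $K_1W_\chi$, and has nonzero square. So it is a nonzero multiple of $\theta$. It commutes with $A$, because $\theta'\in\j$.

Let $z\in Z(\c)$ be the symmetrization of a homogeneous invariant $f$ of positive degree. The element $q(x)$ has the same Kazhdan degree as $x$, and its symbol lies in $\M^2$. So by \eqref{iota}, $\lt\iota\kappa(z)=d_\chi f$ if this differential is nonzero. These differentials span $\c_\0^e$. For reductive $\c$ this is \cite{Ko1}, and for $\osp(1|2n)$ we use the invariants $\str x^{2i}$.

Modulo $\c_\0^e$, the center $Z(\g)$ supplies the powers of $e'$ that lie in $\k'$, or for $G(3)$ the elements of degrees $2$ and $10$. They span $(\k')^{e'}$ in cases 1--5, and its $\sigma$-fixed part in case 6. In case 6, $\sigma$ preserves $\a$ and the line $\C v$, which is the lowest filtered piece of $Q_\chi^\a$. So $\iota$ commutes with $\sigma$. All the central elements that we used are $\sigma$-fixed.
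\end{proof}

\subsection{Odd generators}
The following theorem proves \cite[Conjecture 5.14]{PS}.

\begin{theorem}\label{gen}
Let $\g$ be $\fgl(m|n)$, $\fsl(m|n)$ with $m\ne n$, $\psl(n|n)$ with $n\ge2$, $\osp(m|2n)$, $D(2,1;\alpha)$, $G(3)$ or $F(4)$, and let $\chi$ be regular. Then $W_\chi$ is generated by finitely many commuting even elements and at most two odd elements, such that all commutators of the odd generators lie in $\pi(Z(\g))$.
\end{theorem}

\begin{proof}
By Theorem \ref{center}, it is enough to make these commutators central in $W_\chi$. For Lie algebras the statement is Kostant's theorem, and for $\fgl(1|1)$ it is clear, since $W_\chi=U(\g)$. We use Corollary \ref{PBW}(a) and Lemma \ref{bracket} freely, and take all PBW generators other than $\theta$ in $W^\circ$.

\smallskip
\emph{Cases 1--5.} Choose the even PBW generators in $A$, and choose an odd $\Phi\in W^\circ$ with $\lt\Phi=\phi$. Since $\g_\0^e$ and $\phi$ generate $\g^e$, these elements and $\theta$ generate $W_\chi$. The even element $\Phi^2=\frac12[\Phi,\Phi]\in W^\circ$ has degree less than $2\deg\Phi$. Every odd PBW generator in $W^\circ$ has degree at least $\deg\Phi$. Hence $\Phi^2\in A$. So $\Phi^2$ commutes with $A$, $\Phi$ and $\theta$, and it is central. The odd generators are $\Phi$ and $\theta$.

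\smallskip
\emph{Case 6.} Let $\psi$ span $\c_\1^e$. Apply Proposition \ref{coh} to $\c$ to get an odd $y\in U(\c)$ which represents an element of the $W$-algebra of $\c$ and has symbol in $\psi+\M^2$. Then $y\in\mathcal N$. The element $\Psi=\iota(y)^\circ$ commutes with $A$, has leading term $\pm\psi$, and satisfies $\sigma\Psi=-\Psi$.

By averaging, choose $\sigma$-fixed odd elements $\Phi=\Phi_0,\dots,\Phi_{2n-1}$ of $W^\circ$ with leading terms $(\ad e'')^i\phi$. The bracket $[\psi,\psi]$ is a nonzero multiple of $(e'')^{2n-1}\in\fsp(2n)$. So $2[\psi,[\psi,\phi]]=[[\psi,\psi],\phi]\neq0$ by \eqref{top}. Thus $[\psi,\phi]$ spans the one-dimensional $(-1)$-eigenspace of $\sigma$ in $\g_\0^e$. As PBW generators of $W^\circ$ we may therefore take $\sigma$-fixed elements of $A$, the $\Phi_i$, $\Psi$, and $P=[\Psi,\Phi]$. We have $\sigma P=-P$ and $\deg P=2m>2m-2n+1=\deg\Phi$.

An even $\sigma$-fixed monomial which involves a generator outside $A$ contains at least two factors from $\{P,\Phi_0,\dots,\Phi_{2n-1}\}$. So its degree is at least $2\deg\Phi$. Hence $\Phi^2\in A$. Since $A$, $\Psi$, $\Phi$ and $\theta$ generate $W_\chi$, the element $\Phi^2$ is central. The even generators are $\theta\Psi$ and the PBW generators in $A$. The odd generators are $\theta$ and $\Phi$.

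\smallskip
\emph{The case $\psl(n|n)$.} We start from case 1 with $\g=\fgl(n|n)$, where the grading is even. Let $W'\subset W_\chi$ be the $W$-algebra of $\fsl(n|n)$, and let $J=\pi(\operatorname{diag}(1_n,0))$. Then $W_\chi=\bigoplus_{i\ge0}W'J^i$. An element of $A$ with leading term $\operatorname{diag}(1_n,0)$ differs from $J$ by a scalar, so $J\in A$.

The derivation $\partial$ of $U(\g)$ with $\partial x=\frac1n\str x$ kills $U(\fsl(n|n))$. It preserves $Z(\g)$ and $Z(\c)$ and commutes with $\kappa$. It also commutes with $\iota$, because $\a$ is admissible in $\fsl(n|n)$ and we may take $v$ in the image of $U(\fsl(n|n))$. So $\partial A\subset A$. If $X=\sum X_iJ^i\in A$ with $X_i\in W'$, then
\[ X_0=\sum_i\tfrac1{i!}(\partial^iX)(-J)^i\in A . \]
If $\lt X\in\fsl(n|n)$, then $\lt X_0=\lt X$. So $W'$ has even PBW generators in $A$.

Let $\phi^+=\left(\begin{smallmatrix}0&1_n\\0&0\end{smallmatrix}\right)$ and $\phi^-=\left(\begin{smallmatrix}0&0\\1_n&0\end{smallmatrix}\right)$. They normalize $\m_\chi$, so $\pi(\phi^\pm)\in W'$. They generate $\g_\1^e$ under $\ad e''$, and their commutators are scalar matrices. This gives generators of the required kind for $W'$. By Corollary \ref{PBW}(a), $W'$ maps onto the $W$-algebra of $\psl(n|n)$.

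\smallskip
\emph{The case $D(2,1;\alpha)$.} Write $e=e_1+e_2+e_3$ according to the three copies of $\fsl(2)$. The degree one component of $\g$ has a basis $v_1,v_2,v_3$ with
\[ [e_i,v_j]=\delta_{ij}v_0,\qquad [v_i,v_i]=0,\qquad [v_i,v_j]=c_le_l\quad(\{i,j,l\}=\{1,2,3\}), \]
where $v_0$ spans $\g_3$, all $c_l$ are nonzero, and $c_1+c_2+c_3=0$. The elements $\phi=\sum c_iv_i$ and $\psi=v_1-v_2$ lie in $\g^e$, and
\[ [\phi,\phi]=2c_1c_2c_3e,\qquad[\psi,\psi]=-2c_3e_3,\qquad[\psi,\phi]\equiv c_3(c_2e_2-c_1e_1)\pmod{\C e_3}. \]
These three elements are linearly independent, so $\phi$ and $\psi$ generate $\g^e$. Lift them to odd $\Phi,\Psi\in W^\circ$. The even part of $K_4W^\circ$ is spanned by $1$ and the even PBW generators. So $\Phi^2$ is a linear combination of $1$ and the Casimir element. The generators are $\theta\Psi$, $\theta$ and $\Phi$.

\smallskip
\emph{The case $F(4)$.} Write $e=e'+e''$ with $e'\in\fso(7)$ and $e''\in\fsl(2)$. Then $\g_\1=\C^2\otimes(V_1\oplus V_7)$. So $\g_\1^e$ has a basis $\psi,\phi,[e'',\phi]$ of degrees $1,5,7$, and the degrees in $\g_\0^e$ are $2,2,6,10$. The invariant form is nondegenerate on $\C^2\otimes V_1$, so $[\psi,\psi]$ is a nonzero multiple of $e''$. As in case 6, it follows that $[\psi,\phi]\ne0$.

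Lift $\psi,\phi$ to odd $\Psi,\Phi\in W^\circ$. Let $\Omega$ be the image of the Casimir element, and let $\Omega'$ be the element of Lemma \ref{six}. Then $W^\circ$ has PBW generators
\[ \Psi,\quad\Omega,\quad C=\Psi^2,\quad\Phi,\quad P=[\Psi,\Phi],\quad\Phi_1=[C,\Phi],\quad\Omega' \]
of degrees $3,4,4,7,8,9,12$. Since $\deg\Phi^2\le12$,
\begin{equation}\label{F4}
\Phi^2=a+a'P+\beta\Psi\Phi+\gamma\Psi\Phi_1,
\end{equation}
where $a\in\C[\Omega,C,\Omega']$, $a'=a_0+a_1\Omega+a_2C$, and $a_i,\beta,\gamma\in\C$. We have
\[ (\Phi-a'\Psi)^2=\Phi^2-a'P+a'^2C-a_2\Psi\Phi_1+a_2[\Psi,\Phi_1], \]
and the last term has degree at most $10$. So replacing $\Phi$ by $\Phi-a'\Psi$, which changes neither $\lt\Phi$ nor $\Phi_1$, makes the coefficient $a'$ a scalar. A second replacement makes it zero.

Now take the commutator of \eqref{F4} with $\Phi$:
\[ 0=[\Phi,a]+\beta(P\Phi-2\Psi\Phi^2)+\gamma(P\Phi_1-\Psi[\Phi,\Phi_1]). \]
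The element $[\Phi,a]$ is zero or has degree $9$, $13$ or $17$, with symbol in $\C[\Omega,C]\Phi_1$. The coefficient of $P\Phi_1$ in degree $17$ gives $\gamma=0$. Then $[\Phi,a]$ has degree at most $13$, and the coefficient of $P\Phi$ in degree $15$ gives $\beta=0$. So $\Phi^2=a$ commutes with $\Psi$, $\Phi$ and $\theta$, and it is central. The even generators are $\Omega,\Omega',\theta\Psi$, and the odd generators are $\theta,\Phi$.
\end{proof}

\begin{remark}
For $Q(n)$, the generators in \cite[Theorem 5.13]{PS} are PBW generators. This cannot be required in Theorem \ref{gen}. By Lemma \ref{bracket}(a), it would force $[\g_\1^e,\g_\1^e]$ to be central in $\g^e$. But $[[\psi,\psi],\phi]\ne0$ for $D(2,1;\alpha)$, for $F(4)$, and for $\osp(2m|2n)$ with $m>n$.
\end{remark}

\end{document}
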